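\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry, mathrsfs, hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\B{\mathbb{B}}
\newcommand\E{\mathscr{E}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\jet}{\mathrm{j}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

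\begin{document}

\title[Submersions to Stein Oka and algebraically Oka manifolds]{Holomorphic submersions to Stein Oka manifolds \\ and to algebraically Oka manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32Q56, 32H02; Secondary 14R20, 32E30, 32M17}
\keywords{Oka manifold, Stein manifold, holomorphic submersion, homotopy principle, Fatou--Bieberbach domain}

\begin{abstract}
For every $m\geq2$ we construct a Stein Oka manifold of dimension $m+1$ which receives no holomorphic submersion from $\C^{n}$ for $n<\lfloor 3m/2\rfloor$.
Hence the homotopy principle for holomorphic submersions fails for some Stein elliptic targets of each dimension at least seven, which gives a negative answer, with a Stein target, to a problem of Forstneri\v{c}.
It also follows that a Stein Oka manifold need not contain a Fatou--Bieberbach domain.
In the algebraic category we prove the opposite: the principle holds for every algebraically Oka target of dimension less than that of the source, and every connected $m$-dimensional algebraically Oka manifold is the image of a holomorphic submersion from $\C^{m+1}$.
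\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Phillips \cite{Phillips1967}, the existence of a smooth submersion on an open manifold is a purely homotopical problem.
Forstneri\v{c} \cite{Forstneric2003} obtained the holomorphic analogue for submersions from a Stein manifold to a Euclidean space of lower dimension, and the case of equal dimensions was treated recently in \cite{Equidimensional}.
The natural candidates for other targets are the \emph{Oka manifolds}, i.e. the complex manifolds $Y$ such that, for every $l$, each holomorphic map from a neighborhood of a compact convex set $K\subset\C^{l}$ to $Y$ is a uniform limit on $K$ of holomorphic maps $\C^{l}\to Y$.
Elliptic and subelliptic manifolds are Oka, and for Stein manifolds the three notions coincide (cf. \cite{Gromov1989}, \cite[\S5.6]{Forstneric2017}).

In 2004, Forstneri\v{c} \cite{Forstneric2004} reduced the homotopy principle for submersions from $n$-dimensional Stein manifolds to $Y$ to \emph{Property $S_{n}$}.
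This property asks that holomorphic submersions from certain compact convex sets in $\C^{n}$ to $Y$ be uniform limits of holomorphic submersions $\C^{n}\to Y$.
He asked whether every subelliptic manifold $Y$ has Property $S_{n}$ for all $n>\dim Y$ \cite[Problem 1]{Forstneric2004} (see also \cite[Problem 9.14.3]{Forstneric2017}).
Positive answers were given for Grassmannians and tori, among others, in \cite{Forstneric2004,Forstneric2006}.
Kusakabe \cite{Kusakabe2021} settled the case of locally flexible manifolds by means of his jet transversality theorem for regular maps.

In this paper we answer the question in two basic classes of subelliptic manifolds: the Stein ones and the algebraically subelliptic ones.
The answers are opposite.
Our main result shows that in the Stein case there may be no entire submersion at all.

\begin{theorem}
\label{theorem:main}
For every integer $m\geq2$ there exist entire functions $F,G$ on $\C^{m}$ with the following properties.
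\begin{enumerate}[leftmargin=*]
\item The subvariety $A=\{F=G=0\}$ has pure codimension two, and $\C^{m}\setminus A$ is Oka.
\item The hypersurface $Y=\{(z,u,v)\in\C^{m}\times\C^{2}:F(z)u+G(z)v=1\}$ is a Stein Oka manifold of dimension $m+1$.
\item If $n<\lfloor3m/2\rfloor$, then there is no holomorphic submersion from $\C^{n}$ to $\C^{m}\setminus A$ or to $Y$.
\end{enumerate}
\end{theorem}

A \emph{formal submersion} $X\to Y$ is a continuous map $f$ together with a surjective complex vector bundle map $\T X\to f^{*}\T Y$.
A formal submersion $\C^{n}\to Y$ exists as soon as $n\geq\dim Y$.
Since $m+2<\lfloor3m/2\rfloor$ for $m\geq6$, we obtain the following.

\begin{corollary}
For every $q\geq7$ there is a $q$-dimensional Stein elliptic manifold for which both Property $S_{n}$ and the homotopy principle for submersions from $\C^{n}$ fail in the range $q\leq n<\lfloor3(q-1)/2\rfloor$.
In particular, they fail for $n=q+1$.
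\end{corollary}

Oka manifolds are exactly those which are dominated at each point by a Euclidean space of the same dimension \cite{An2026}.
Theorem \ref{theorem:main} shows that, even for a Stein manifold, all such dominating maps may be forced to ramify.
This contrasts with Varolin's theorem \cite{Varolin2000} that a $q$-dimensional Stein manifold with the density property contains a Fatou--Bieberbach domain, by which we mean an open set biholomorphic to $\C^{q}$.
By composing with the projection $Y\times\C^{k}\to Y$, we see that the phenomenon survives stabilization.

\begin{corollary}
Let $m\geq4$ and let $Y$ be as in Theorem \ref{theorem:main}.
For $0\leq k\leq\lfloor m/2\rfloor-2$, the Stein Oka manifold $Y\times\C^{k}$ receives no locally biholomorphic map from $\C^{m+1+k}$.
Hence it contains no Fatou--Bieberbach domain and does not have the density property.
\end{corollary}

We now turn to the algebraic category.

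\begin{definition}
An algebraic manifold $Y$ is \emph{algebraically Oka} if every regular map $f:X\to Y$ from an affine manifold is of the form $f=s(\cdot,0)$, where $s:X\times\C^{N}\to Y$ is regular and $s(x,\cdot)$ has surjective differential at $0$ for all $x\in X$.
\end{definition}

This is equivalent to algebraic subellipticity \cite[Theorem 1]{Larusson2019}.
Examples include all smooth projective rational varieties \cite{Banecki} and all smooth cubic hypersurfaces of dimension at least two \cite{Kaliman}.
The jet transversality theorem of \cite{Kusakabe2021}, and hence its applications, require in addition that $Y$ carry sprays with small singular loci.
We do not decide whether this extra hypothesis is automatic.
We prove, however, that it is superfluous for the approximation of maps of prescribed rank, and for a wider class of differential conditions.
Here $\J^{k}(\C^{n},Y)$ is the algebraic manifold of $k$-jets of holomorphic maps, on which the holomorphic automorphism group $\Aut\C^{n}$ acts by precomposition.

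\begin{theorem}
\label{theorem:algebraic}
Let $Y$ be an algebraically Oka manifold and $\Sigma\subset\J^{k}(\C^{n},Y)$ be an $\Aut\C^{n}$-invariant closed algebraic subvariety of codimension at least two.
Let $f$ be a holomorphic map from a neighborhood of a compact convex set $K\subset\C^{n}$ to $Y$ such that $\jet^{k}f(K)\cap\Sigma=\emptyset$.
Then $f$ is a uniform limit on $K$ of holomorphic maps $\tilde f:\C^{n}\to Y$ such that $\jet^{k}\tilde f(\C^{n})\cap\Sigma=\emptyset$.
\end{theorem}

If $\dim Y=m$ and $1\leq r\leq\min\{n,m\}$, then the $1$-jets of rank less than $r$ form an invariant subvariety of codimension $(n-r+1)(m-r+1)$.
Thus the theorem applies to immersions when $n<m$ and to submersions when $n>m$.

\begin{corollary}
\label{corollary:algebraic}
Let $Y$ be a connected $m$-dimensional algebraically Oka manifold.
\begin{enumerate}[leftmargin=*]
\item For every $n>m$, $Y$ has Property $S_{n}$, and every formal submersion from an $n$-dimensional Stein manifold to $Y$ is homotopic to a holomorphic submersion.
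\item There is a surjective holomorphic submersion $\C^{m+1}\to Y$.
\end{enumerate}
\end{corollary}

Part (2) was proved in \cite{Kusakabe2021} for compact locally flexible manifolds.

Theorem \ref{theorem:main} is proved in Sections \ref{section:sing} and \ref{section:proof}.
We construct birational polynomial maps $\beta$ of $\C^{m}$ whose singularities cannot be removed by adding fewer than $\lfloor m/2\rfloor$ variables and perturbing.
The subvariety $A$ passes through a fine net around the image of a large ball under $\beta$, and this forces nondegenerate maps avoiding $A$ to factor approximately through $\beta$.
Such a factorization leaves room for the Oka property, but not for submersions.
The nets and the final downward induction are adapted from the construction of unavoidable sets by Rosay and Rudin \cite[\S4]{Rosay1988}.
The passage from $\C^{m}\setminus A$ to $Y$ is Jouanolou's device \cite{Jouanolou1973}.
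It costs only one dimension because $A$ is cut out by two functions, and Proposition \ref{proposition:pair} is what makes this possible.
Theorem \ref{theorem:algebraic} and Corollary \ref{corollary:algebraic} are proved in Section \ref{section:algebraic}.

\section{Singularities of birational polynomial maps}
\label{section:sing}

In this section and the next, we fix $m\geq2$ and set
\begin{align*}
d=\lfloor m/2\rfloor,\qquad n=m+d-1=\lfloor3m/2\rfloor-1.
\end{align*}
We write $\B(a)=\{x\in\C^{n}:|x|<a\}$ and $D(r)=\{z\in\C^{m}:|z|\leq r\}$.
For a holomorphic map $f:\B(a)\to\C^{m}$, let $\Jac f=\det(\partial f_{i}/\partial x_{j})_{1\leq i,j\leq m}$.
Let $V$ be the connected manifold of complex $m\times n$ matrices of rank $m$.

Let $\E$ be the monoid of birational polynomial maps $\C^{m}\to\C^{m}$.
For $\beta\in\E$, let $\Omega_{\beta}$ be the image of the set where $\der\beta$ is invertible.
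By Zariski's main theorem, $\Omega_{\beta}$ is a dense Zariski open set and $\beta:\beta^{-1}(\Omega_{\beta})\to\Omega_{\beta}$ is an isomorphism.
We denote its inverse by $\beta^{-1}$.

\begin{lemma}
\label{lemma:lift}
Let $\beta\in\E$ and let $f:\B(a)\to\C^{m}$ be a holomorphic map with $f(\B(a))\subset\beta(D(R))$ and $\Jac f(0)\neq0$.
Then $f=\beta\circ g$ for a holomorphic map $g:\B(a)\to D(R)$.
\end{lemma}

\begin{proof}
The complement of $f^{-1}(\Omega_{\beta})$ is a proper analytic subset of $\B(a)$.
On $f^{-1}(\Omega_{\beta})$, the map $g=\beta^{-1}\circ f$ takes values in $D(R)$, since each point of $\Omega_{\beta}$ has only one preimage.
It extends by Riemann's theorem.
\end{proof}

\begin{definition}
Let $\beta$ be a holomorphic map from a neighborhood of a closed ball $P\subset\C^{m}$ to $\C^{m}$.
We call $P$ a \emph{trap} for $\beta$ if there is a compact set $C\subset P$ on which $\der\beta$ is invertible and such that the map $C\to V$, $z\mapsto(\der\beta_{z},0)$ is not null-homotopic.
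\end{definition}

A trap for $\beta$ is also a trap for every holomorphic map which is sufficiently close to $\beta$ on a fixed neighborhood of $P$.

\begin{lemma}
\label{lemma:obstruction}
Let $P$ be a trap for $\beta\in\E$.
Assume that a holomorphic map $g:\B(a)\to\C^{m}$ has a holomorphic right inverse $\tau$ on a neighborhood of $P$.
Then $\beta\circ g$ is not a locally uniform limit of holomorphic submersions $\B(a)\to\C^{m}$.
\end{lemma}

\begin{proof}
Suppose that submersions $f_{\nu}$ converge to $\beta\circ g$.
The maps $z\mapsto(\der f_{\nu})_{\tau(z)}$ and $z\mapsto\der g_{\tau(z)}$ send the ball $P$ to $V$, so they are homotopic to the constant map $(I_{m},0)$.
On $C$, the first ones converge uniformly to the $V$-valued map $z\mapsto\der\beta_{z}\,\der g_{\tau(z)}$.
Since $V$ is open in the space of matrices, this limit is null-homotopic.
But it is also homotopic to $\der\beta\cdot(I_{m},0)=(\der\beta,0)$, a contradiction.
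\end{proof}

\begin{lemma}
\label{lemma:model}
Some $\beta_{0}\in\E$ has a trap.
\end{lemma}

\begin{proof}
Take a generic affine map $(M,b)$ from $\C^{m}$ to the space of $d\times(d+1)$ matrices, where $M(z)$ is a $d\times d$ matrix and $b(z)$ is a column.
Set
\begin{align*}
\Psi(z,v)=M(z)v+b(z),\qquad X=\Psi^{-1}(0)\subset\C^{m}\times\C^{d}.
\end{align*}
Let $\Lambda$ be the linear part of $(M,b)$.
For a nonzero row $\lambda\in\C^{d}$ and a nonzero column $w\in\C^{d+1}$, the identity $\lambda\Lambda(\cdot)w=0$ imposes $m$ independent linear conditions on $\Lambda$.
The pairs $([\lambda],[w])$ form a variety of dimension $2d-1<m$, so for generic $\Lambda$ no such identity holds.
Thus the affine map $\Psi(\cdot,v):\C^{m}\to\C^{d}$ is surjective for every $v$, and $X\to\C^{d}$ is a torsor under an algebraic vector bundle of rank $m-d$.
The torsor is trivial because $\C^{d}$ is affine, and the bundle is trivial by the Quillen--Suslin theorem.
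Hence there is an algebraic isomorphism $\iota:\C^{m}\to X$.
Let $\beta_{0}$ be the composition of $\iota$ with $(z,v)\mapsto z$.
It is an isomorphism over $\Omega=\{\det M\neq0\}$, so $\beta_{0}\in\E$.

Choose a continuous $(m+d)\times d$ matrix function $N$ on $\C^{m}$ with $\der\Psi_{\iota(x)}N(x)=I_{d}$.
Then $(\der\iota,N):\C^{m}\to\GL_{m+d}(\C)$ is null-homotopic, and
\begin{align*}
\begin{pmatrix}I_{m}&0\\(\partial_{z}\Psi)\circ\iota&M\circ\beta_{0}\end{pmatrix}(\der\iota,N)=\begin{pmatrix}\der\beta_{0}&*\\0&I_{d}\end{pmatrix}.
\end{align*}
Therefore $\diag(\der\beta_{0},I_{d})$ and $\diag(M\circ\beta_{0},I_{m})$ are homotopic as maps $\beta_{0}^{-1}(\Omega)\to\GL_{m+d}(\C)$.

Let $\xi\in H^{2d-1}(\GL_{l}(\C);\Q)$, $l\geq d$, be the standard exterior generator; it is compatible with the inclusions $\GL_{l}(\C)\subset\GL_{l+1}(\C)$.
By the above, $(\der\beta_{0})^{*}\xi=\beta_{0}^{*}M^{*}\xi$ on $\beta_{0}^{-1}(\Omega)$.
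We claim that $M^{*}\xi\neq0$ on $\Omega$.
If $m\geq d^{2}$, then $M$ is surjective and $M:\Omega\to\GL_{d}(\C)$ is a homotopy equivalence.
If $m<d^{2}$, then $M$ identifies $\Omega$ with the intersection of $\GL_{d}(\C)$ and a generic $m$-dimensional affine subspace.
By the theorem of Hamm and L\^{e} \cite{Hamm1973}, the inclusion of a generic $m$-dimensional affine section into the complement of an algebraic hypersurface in affine space is $m$-connected.
It is therefore injective on cohomology in degree $2d-1<m$, which proves the claim.

Since $2d-1=2(n-m)+1$, the class $\xi$ on $\GL_{n}(\C)$ is pulled back from $V$ by the map taking the first $m$ rows \cite{Borel1953}.
Hence $(\der\beta_{0},0):\beta_{0}^{-1}(\Omega)\to V$ is nonzero on rational homology in degree $2d-1$.
Any closed ball containing the support of a cycle with nonzero image is a trap.
\end{proof}

To place traps at prescribed points, we use two facts from Anders\'{e}n--Lempert theory \cite{Andersen1992,Forstneric1993} (see also \cite[Chapter 4]{Forstneric2017}).
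\begin{enumerate}[(a), leftmargin=*]
\item The group generated by linear automorphisms and the maps $(z',z_{m})\mapsto(z',e^{\phi(z')}z_{m}+\psi(z'))$, with $\phi,\psi$ entire, is dense in $\Aut\C^{m}$.
By approximating $e^{\phi}$ and $\psi$ by polynomials, we see that the closure $\overline{\E}$ in the compact-open topology is a monoid containing $\Aut\C^{m}$.
\item Let $K_{1},K_{2}\subset\C^{m}$ be disjoint compact sets with $K_{2}$ convex, and let $\lambda_{1},\lambda_{2}$ be affine automorphisms with $\lambda_{1}(K_{1})\cap\lambda_{2}(K_{2})=\emptyset$.
If $K_{1}\cup K_{2}$ and $\lambda_{1}(K_{1})\cup\lambda_{2}(K_{2})$ are polynomially convex, then some sequence in $\Aut\C^{m}$ converges to $\lambda_{i}$ uniformly near $K_{i}$ for $i=1,2$.
\end{enumerate}
Recall also that a polynomially convex compact set $K$ has a basis of polynomially convex compact neighborhoods.
By Kallin's lemma, the union of $K$ and a closed ball is polynomially convex if they are separated by a real hyperplane, or if the ball is a sufficiently small one around a given point outside $K$.

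\begin{lemma}
\label{lemma:traps}
Let $S\subset\C^{m}$ be a polynomially convex compact set, $p_{1},\ldots,p_{l}\in\C^{m}\setminus S$ be distinct points and $\delta,\eta>0$.
Then there exists $\beta\in\E$ such that $|\beta-\id|<\delta$ on $S$ and each $p_{i}$ is the center of a trap for $\beta$ of radius less than $\eta$.
\end{lemma}

\begin{proof}
We treat the points one by one, starting from $\beta=\id$.
Suppose that $|\beta-\id|<\delta$ on $S$, that $P_{1},\ldots,P_{i-1}$ are traps for $\beta$ as required, and that $S_{i-1}=S\cup P_{1}\cup\cdots\cup P_{i-1}$ is polynomially convex and misses $p_{i},\ldots,p_{l}$.
Take a polynomially convex compact neighborhood $K$ of $S_{i-1}$ with $p_{i}\notin K$.
Let $P_{i}$ be a closed ball of radius less than $\eta$ around $p_{i}$, so small that it misses $K$ and the remaining points and that $K\cup P_{i}$ and $S_{i-1}\cup P_{i}$ are polynomially convex.
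It suffices to approximate $\beta$ on $K$ by elements of $\overline{\E}$ for which $P_{i}$ is a trap.

Let $P$ be a trap for $\beta_{0}$, and take closed balls $P',P''$ with $\beta_{0}(P)\subset\Int P'$ and $K\subset\Int P''$.
Choose $y\in\Omega_{\beta_{0}}\setminus P'$ and set $x=\beta_{0}^{-1}(y)\notin P$.
For $\varepsilon>0$, define
\begin{align*}
\lambda_{1}(z)=x+\varepsilon z,\qquad\mu_{1}(z)=\varepsilon^{-1}(\der\beta_{0})_{x}^{-1}(z-y).
\end{align*}
Then $\mu_{1}\circ\beta_{0}\circ\lambda_{1}\to\id$ uniformly on $K$ as $\varepsilon\to0$.
For small $\varepsilon$ we have
\begin{align*}
\lambda_{1}(P'')\cap P=\emptyset,\qquad\mu_{1}^{-1}(P'')\cap P'=\emptyset,\qquad\beta_{0}(\lambda_{1}(K))\subset\Int\mu_{1}^{-1}(P'').
\end{align*}
Let $\lambda_{2}$ be an affine automorphism with $\lambda_{2}(P_{i})=P$.
Let $\mu_{2}$ be an affine automorphism mapping $P'$ onto a ball which is disjoint from $P''$ and on which $\der\beta$ is invertible.
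By (b), there is $\alpha\in\Aut\C^{m}$ close to $\lambda_{1}$ near $K$ and to $\lambda_{2}$ near $P_{i}$, and there is $\alpha'\in\Aut\C^{m}$ close to $\mu_{1}$ near $\mu_{1}^{-1}(P'')$ and to $\mu_{2}$ near $P'$.
By (a), the map $\beta\circ\alpha'\circ\beta_{0}\circ\alpha$ belongs to $\overline{\E}$.
It approximates $\beta$ on $K$ and $\gamma=\beta\circ\mu_{2}\circ\beta_{0}\circ\lambda_{2}$ near $P_{i}$.
Since $\der(\beta\circ\mu_{2}):P'\to\GL_{m}(\C)$ and $\der\lambda_{2}$ are homotopic to the constant map $I_{m}$, the chain rule shows that $P_{i}$ is a trap for $\gamma$, and hence for the approximating map.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}
\label{section:proof}

We begin with a normal family argument of the type used in \cite[\S4]{Rosay1988}.

\begin{lemma}
\label{lemma:exit}
Let $0<a<b$ and $R,c,\rho>0$.
Let $W,U\subset\C^{m}$ be open sets with $D(\rho)\subset W\Subset U$.
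Then there exists $\eta>0$ with the following property.
If a holomorphic map $f:\B(b)\to D(R)$ satisfies $|f(0)|\leq\rho$, $|\Jac f(0)|\geq c$ and $f(\B(a))\not\subset U$, then $f$ has a holomorphic right inverse on an open ball of radius $\eta$ centered at a point of $\partial W$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $f_{\nu}$ for $\eta=1/\nu$, and we may assume that they converge locally uniformly to a map $f$.
Then $f(0)\in W$, $\Jac f(0)\neq0$, and $f$ takes a value outside $\overline{W}$.
The set where $f$ is a submersion is connected and dense in $\B(b)$, so it contains a point $x$ with $f(x)\in\partial W$.
The restriction of $f$ to a suitable $m$-dimensional affine subspace through $x$ is biholomorphic near $x$.
Hence, for large $\nu$, the maps $f_{\nu}$ have holomorphic right inverses on a fixed ball centered at $f(x)$, a contradiction.
\end{proof}

The next proposition confines submersions.
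It is essential that the bound $3\rho$ in (3) does not depend on $R$.

\begin{proposition}
\label{proposition:confine}
Let $0<a<b$, $\rho,\delta>0$ and $R\geq2\rho$.
Let $F\neq0$ be a polynomial on $\C^{m}$ and set $S=D(\rho)\cup(F^{-1}(0)\cap D(R))$.
Then there exist $\beta\in\E$ and a bounded open neighborhood $U$ of $\beta(D(R))$ such that
\begin{enumerate}[leftmargin=*]
\item $|\beta-\id|<\delta$ on $S$,
\item $\beta(S)$ is polynomially convex and $D(\rho/2)\subset\beta(S)\subset\Omega_{\beta}$, and
\item every holomorphic submersion $f:\B(b)\to U$ with $|f(0)|\leq\rho/2$ and $|\Jac f(0)|\geq1$ satisfies $f(\B(a))\subset D(3\rho)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $a'\in(a,b)$.
By the Schwarz lemma, there is $\sigma'\in(\rho,2\rho)$ such that every holomorphic map $g:\B(a')\to\Int D(2\rho)$ with $|g(0)|\leq\rho$ sends $\overline{\B(a)}$ into $D(\sigma')$.
Fix $\sigma\in(\sigma',2\rho)$.
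Let $\eta$ be given by Lemma \ref{lemma:exit} for the radii $a'<b$, the constants $R$, $c=1/2$, $\rho$ and the open sets $\Int D(\sigma)\Subset\Int D(2\rho)$.
Choose finitely many points $p_{i}\in\partial D(\sigma)\setminus F^{-1}(0)$ such that each point of $\partial D(\sigma)$ is at distance less than $\eta/2$ from one of them.

For $r\leq R$, the set $S(r)=D(r)\cup(F^{-1}(0)\cap D(R))$ is polynomially convex.
Indeed, a point $p\in D(R)\setminus S(r)$ is separated from it by $F\ell^{e}$ for large $e$, where $\ell$ is linear, $\ell(p)=1$ and $|\ell|<1$ on $D(r)$.
Take polynomially convex compact neighborhoods $N\Subset\Int N'$ of $S(\sigma')$ with $p_{i}\notin N'$ for all $i$.
Lemma \ref{lemma:traps} gives $\beta\in\E$, as close to $\id$ on $N'$ as we like, which has a trap inside every open ball of radius $\eta$ centered on $\partial D(\sigma)$.
By the Cauchy estimates and Rouch\'{e}'s theorem, we may assume that
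\begin{gather*}
|\beta-\id|<\min\{\delta,\rho\}\ \text{on }N,\qquad|\det\der\beta|\leq2\ \text{on }N,\\
\beta(S)\subset N\subset\Omega_{\beta},\qquad D(\rho/2)\subset\beta(D(\rho)).
\end{gather*}
The polynomial hull of $\beta(S)$ lies in $N$, where $\beta^{-1}$ is a uniform limit of polynomial maps by the Oka--Weil theorem.
Thus $\beta^{-1}$ maps this hull into the polynomially convex set $S$, and $\beta(S)$ is polynomially convex.
This proves (1) and (2).

Suppose that (3) fails for every neighborhood $U$.
Then there are submersions $f_{\nu}$, normalized as in (3) and with $f_{\nu}(\B(a))\not\subset D(3\rho)$, which converge locally uniformly to a map $f:\B(b)\to\beta(D(R))$.
By Lemma \ref{lemma:lift}, $f=\beta\circ g$ with $g:\B(b)\to D(R)$.
We have $g(0)=\beta^{-1}(f(0))\in D(\rho)$, and hence $|\Jac g(0)|\geq1/2$.
By Lemma \ref{lemma:obstruction}, $g$ has no holomorphic right inverse on any open ball of radius $\eta$ centered on $\partial D(\sigma)$.
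The choice of $\eta$ gives $g(\B(a'))\subset\Int D(2\rho)$, so $g(\overline{\B(a)})\subset D(\sigma')$ and $f(\overline{\B(a)})\subset\Int D(3\rho)$.
The last inclusion then holds for $f_{\nu}$ with large $\nu$, a contradiction.
\end{proof}

Call a polynomial map $\Gamma=(F,G):\C^{m}\to\C^{2}$ a \emph{good pair} if $F\neq0$ and $\Gamma^{-1}(0)$ is empty or of codimension two.
In that case $\C^{m}\setminus\Gamma^{-1}(0)$ is Oka (cf. \cite{Gromov1989}, \cite[Proposition 5.6.17]{Forstneric2017}).
We need to transport such a pair by $\beta$ and to make it vanish on a net around $\beta(D(R))$, without creating zeros on a given part of $\beta(D(R))$.
The net may lie in the polynomial hull of $\beta(D(R))$, so the Oka--Weil theorem does not apply directly.

\begin{proposition}
\label{proposition:pair}
Let $\Gamma=(F,G)$ be a good pair, and let $R$, $S$ and $\beta$ be as in Proposition \ref{proposition:confine} for this $F$.
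Let $T\subset D(R)\setminus\Gamma^{-1}(0)$ be compact and $Z\subset\Omega_{\beta}\setminus\beta(D(R))$ be finite.
Then $\Gamma\circ\beta^{-1}$ can be approximated uniformly on $\beta(S)$ by good pairs $\Gamma'$ which vanish on $Z$ and have no zero on $\beta(T)$.
\end{proposition}

\begin{proof}
The functions $F^{*}=F\circ\beta^{-1}$ and $G^{*}=G\circ\beta^{-1}$ are regular on $\Omega_{\beta}$.
Let $\mathfrak{a}$ be the ideal of polynomials $h$ which vanish on $\C^{m}\setminus\Omega_{\beta}$ and for which $hF^{*}$ is a polynomial.
It contains a power of each polynomial vanishing on $\C^{m}\setminus\Omega_{\beta}$.
Hence its generators $h_{1},\ldots,h_{e}$ have no common zero on the polynomially convex set $\beta(S)\cup Z$.
By Cartan's Theorem B, the function equal to $1$ near $\beta(S)$ and to $2$ near $Z$ can be written as $\sum u_{i}h_{i}$ with $u_{i}$ holomorphic near $\beta(S)\cup Z$.
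Approximating the $u_{i}$ by polynomials with interpolation on $Z$, we obtain $h\in\mathfrak{a}$ which is as close to $1$ on $\beta(S)$ as we like and equals $2$ on $Z$.
Set
\begin{align*}
F'=h(2-h)F^{*},\qquad H=\{h(2-h)=0\}.
\end{align*}
Then $F'$ is a nonzero polynomial which vanishes on $Z$ and approximates $F^{*}$ on $\beta(S)$, and $H\cap\beta(S)=\emptyset$.

The finite set $\beta^{-1}(Z)$ lies outside $D(R)$, so there is a polynomial $\chi$ vanishing on it with $|\chi-1|<1/2$ on $D(R)$.
Since $\{h=2\}\subset\Omega_{\beta}$, the function equal to $1$ on $\{h=0\}$ and to $\chi\circ\beta^{-1}$ on $\{h=2\}$ is regular on $H$.
Extend it to a polynomial $G_{0}$ and set $G'=G_{0}+h(2-h)w$, where the polynomial $w$ approximates $(G^{*}-G_{0})/(h(2-h))$ on $\beta(S)$.
Then $G'$ approximates $G^{*}$ on $\beta(S)$, vanishes on $Z$ and has no zero on $H\cap\beta(D(R))$.

A zero of $F'$ in $\beta(T)\setminus H$ lies in $\Omega_{\beta}$ and is a zero of $F^{*}$.
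Thus it belongs to the compact set $\beta(T\cap F^{-1}(0))\subset\beta(S)$.
On this set $G^{*}$ has no zero, and neither does $G'$ if the approximation is close enough.
Therefore $(F',G')$ has no zero on $\beta(T)$.
Finally, since $m\geq2$, there is a polynomial which vanishes on $Z$ but not identically on any irreducible component of $\{F'=0\}$.
Adding a generic small multiple of it to $G'$ yields a good pair with all the required properties.
\end{proof}

We shall also use the following stability of zeros.
Suppose that the zero set of a holomorphic map $\Gamma$ to $\C^{2}$ has codimension two at a point $z$.
Then $z$ is an isolated zero of the restriction of $\Gamma$ to some affine $2$-plane.
By Rouch\'{e}'s theorem on this plane and the nearby parallel ones, every holomorphic map close enough to $\Gamma$ has a zero near $z$, and its zero set has codimension two in a fixed neighborhood of $z$.

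\begin{proof}[Proof of Theorem \ref{theorem:main}]
Fix numbers $1=a_{1}<b_{1}<a_{2}<b_{2}<\cdots<2$.
Consider the pairs $(K,\varphi)$ where $K$ is the convex hull of finitely many points of $\Q(\sqrt{-1})^{l}$ for some $l$, and $\varphi:\C^{l}\to\C^{m}$ is a polynomial map with coefficients in $\Q(\sqrt{-1})$.
Let $(K_{i},\varphi_{i})_{i\geq1}$ be a sequence in which each such pair occurs infinitely often.
For $j\geq i-1$, let $L_{i,j}$ be the compact convex set $\{x:\dist(x,K_{i})\leq j-i+1\}$.

\smallskip
\noindent\emph{The induction.}
At the start of stage $j\geq1$ we are given a radius $\rho_{j}\geq4$, a good pair $\Gamma_{j-1}$, a set $I_{j-1}\subset\{1,\ldots,j-1\}$ and entire maps $f_{i,j-1}$ $(i\in I_{j-1})$ with values in $\C^{m}$ such that
\begin{align*}
f_{i,j-1}(L_{i,j-1})\subset X_{j}:=\Int D(\rho_{j}/2)\setminus\Gamma_{j-1}^{-1}(0).
\end{align*}
We start with $\rho_{1}=4$, $\Gamma_{0}=(1,1)$, $I_{0}=\emptyset$ and $\varepsilon_{0}=1$.
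Stage $j$ will also produce open sets $W_{j}\Subset U_{j}\subset D(\rho_{j+1}/4)$ and a number $\eta_{j}\in(0,1)$ such that $\Gamma=\Gamma_{j}$ satisfies the following condition:
\begin{itemize}
\item[$(\mathrm{N}_{j})$] $\Gamma$ has a zero in every open ball of radius $\eta_{j}$ centered on $\partial W_{j}$.
\end{itemize}

If $\varphi_{j}(K_{j})\subset X_{j}$, set $I_{j}=I_{j-1}\cup\{j\}$ and $f_{j,j-1}=\varphi_{j}$.
Otherwise set $I_{j}=I_{j-1}$.
By compactness and the stability of zeros, there is $\varepsilon_{j}\in(0,\varepsilon_{j-1}/2)$ with the following property.
\begin{itemize}
\item[$(*_{j})$] Let $\Gamma$ and $f_{i}$ $(i\in I_{j})$ be entire maps with $|\Gamma-\Gamma_{j-1}|\leq2\varepsilon_{j}$ on $D(\rho_{j}/2)$ and $|f_{i}-f_{i,j-1}|\leq2\varepsilon_{j}$ on $L_{i,j-1}$.
Then $\Gamma\circ f_{i}$ has no zero on $L_{i,j-1}$, the set $\Gamma^{-1}(0)$ has codimension two at each of its points in $D(\rho_{j}/4)$, and $\Gamma$ satisfies $(\mathrm{N}_{j-1})$ if $j\geq2$.
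\end{itemize}

Since $\C^{m}\setminus\Gamma_{j-1}^{-1}(0)$ is Oka, there are entire maps $g_{i}$ $(i\in I_{j})$ into it with $|g_{i}-f_{i,j-1}|<\varepsilon_{j}/2$ on $L_{i,j-1}$.
In particular, $g_{i}(L_{i,j-1})\subset D(\rho_{j})$.
Set $T=\bigcup_{i\in I_{j}}g_{i}(L_{i,j})$ and choose $R\geq2\rho_{j}$ with $T\subset D(R)$.
Apply Proposition \ref{proposition:confine} to $a_{j}<b_{j}$, $\rho_{j}$, $R$, the first component of $\Gamma_{j-1}$ and a small $\delta<\varepsilon_{j}/2$.
We obtain $\beta\in\E$ and a neighborhood $U_{j}$ of $\beta(D(R))$.
By (1) and (2) of that proposition, we may assume that $|\Gamma_{j-1}\circ\beta^{-1}-\Gamma_{j-1}|<\varepsilon_{j}/2$ on $D(\rho_{j}/2)$.
Set $f_{i,j}=\beta\circ g_{i}$.

Next choose $\rho_{j+1}>\rho_{j}+1$ with $U_{j}\subset D(\rho_{j+1}/4)$, and an open set $W_{j}$ with $\beta(D(R))\subset W_{j}\Subset U_{j}$.
Let $\eta_{j}\in(0,1)$ be given by Lemma \ref{lemma:exit} for the radii $b_{j}<a_{j+1}$, the constants $3\rho_{j+1}$, $c=1$, $\rho_{j}/2$ and the sets $W_{j}\Subset U_{j}$.
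Since $\partial W_{j}$ is compact and disjoint from $\beta(D(R))$, there is a finite set $Z\subset\Omega_{\beta}\setminus\beta(D(R))$ meeting every open ball of radius $\eta_{j}$ centered on $\partial W_{j}$.
Proposition \ref{proposition:pair} gives a good pair $\Gamma_{j}$ which vanishes on $Z$, has no zero on $\beta(T)$ and is within $\varepsilon_{j}/2$ of $\Gamma_{j-1}\circ\beta^{-1}$ on $D(\rho_{j}/2)$.
Then $\Gamma_{j}$ satisfies $(\mathrm{N}_{j})$, we have $f_{i,j}(L_{i,j})\subset\beta(T)\subset X_{j+1}$, and
\begin{align*}
|\Gamma_{j}-\Gamma_{j-1}|<\varepsilon_{j}\ \text{on }D(\rho_{j}/2),\qquad|f_{i,j}-f_{i,j-1}|<\varepsilon_{j}\ \text{on }L_{i,j-1}.
\end{align*}
This completes stage $j$.

The limits $\Gamma=(F,G)=\lim_{j}\Gamma_{j}$ and $f_{i}=\lim_{j}f_{i,j}$ $(i\in\bigcup_{j}I_{j})$ are entire maps to which every $(*_{j})$ applies.
Hence $\Gamma$ satisfies $(\mathrm{N}_{j})$ for all $j$, the subvariety $A=\Gamma^{-1}(0)$ has pure codimension two, and each $f_{i}$ takes values in $\C^{m}\setminus A$.

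\smallskip
\noindent\emph{The Oka property.}
Let $\varphi$ be a holomorphic map from a neighborhood of a compact convex set $K$ to $\C^{m}\setminus A$.
After enlarging $K$ slightly and approximating $\varphi$, we may assume that $(K,\varphi)=(K_{j},\varphi_{j})$ for infinitely many $j$.
Since $\Gamma_{j}\to\Gamma$ and $\rho_{j}\to\infty$, we have $\varphi(K)\subset X_{j}$ for all large $j$.
Thus for infinitely many $j$ the entire map $f_{j}$ into $\C^{m}\setminus A$ is defined and satisfies $|f_{j}-\varphi|\leq2\varepsilon_{j}$ on $K$.
This proves (1).

The set $Y$ is a smooth closed hypersurface in $\C^{m+2}$, and hence Stein.
The projection $Y\to\C^{m}\setminus A$ is a holomorphic fiber bundle with fiber $\C$.
The total space of a bundle with Oka base and Oka fiber is Oka \cite[Theorem 5.6.5]{Forstneric2017}, so (2) holds.

\smallskip
\noindent\emph{Nonexistence of submersions.}
By composing with $Y\to\C^{m}\setminus A$ and with linear projections, it is enough to exclude a submersion $f:\C^{n}\to\C^{m}\setminus A$ for our fixed $n=\lfloor3m/2\rfloor-1$.
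Suppose that $f$ exists.
After permuting the coordinates, $\Jac f(0)\neq0$.
Choose $j_{0}$ with $|f(0)|\leq\rho_{j_{0}}/2$.
For all large $t>0$, the submersion $f^{t}(x)=f(tx)$ satisfies $|\Jac f^{t}(0)|\geq1$.

Assume that $f^{t}(\B(a_{j+1}))\subset D(3\rho_{j+1})$ for some $j\geq j_{0}$.
By $(\mathrm{N}_{j})$, the image of $f^{t}$ contains no open ball of radius $\eta_{j}$ centered on $\partial W_{j}$.
The choice of $\eta_{j}$ gives $f^{t}(\B(b_{j}))\subset U_{j}$, and then Proposition \ref{proposition:confine} (3) gives $f^{t}(\B(a_{j}))\subset D(3\rho_{j})$.
The assumption holds for all large $j$ because $f^{t}$ is bounded on $\B(2)$.
By downward induction, $f(\B(t))=f^{t}(\B(1))\subset D(3\rho_{j_{0}})$.
Letting $t\to\infty$, we see that $f$ is bounded and hence constant.
This contradiction proves (3).
\end{proof}

\begin{remark}
The factor $3/2$ is the limit of the obstruction used here.
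The space of $m\times l$ matrices of rank $m$ is $2(l-m)$-connected, while $\{\det\der\beta\neq0\}$ is an $m$-dimensional Stein manifold and so has the homotopy type of a CW complex of dimension at most $m$.
Hence there are no traps for source dimensions $l\geq3m/2$.
\end{remark}

Our construction uses infinitely many nets which leave every compact set.
This suggests the following question.

\begin{question}
Does every compact Oka manifold $Y$ have Property $S_{l}$ for all $l>\dim Y$?
\end{question}

\section{Proofs of Theorem \ref{theorem:algebraic} and Corollary \ref{corollary:algebraic}}
\label{section:algebraic}

In this section $n$ and $m$ are arbitrary.
As in \cite{Forstneric2003,Forstneric2004,Forstneric2006,Kusakabe2021}, we remove a bad set of codimension two by an automorphism of the source.

\begin{lemma}[{cf. \cite[Corollary 4.12.2]{Forstneric2017}}]
\label{lemma:push}
Let $K\subset L\subset\C^{n}$ be compact convex sets and $A\subset\C^{n}\setminus K$ be a closed algebraic subvariety of $\C^{n}$ of codimension at least two.
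Then the identity can be approximated uniformly on $K$ by automorphisms $\psi\in\Aut\C^{n}$ with $\psi(L)\cap A=\emptyset$.
\end{lemma}

Without a global transversality theorem, the bad set of a generic regular perturbation might contain hypersurfaces.
We shall see that these escape to infinity as the perturbation tends to zero.
We therefore apply Lemma \ref{lemma:push} to the limit of the bad sets, and fix the size of the perturbation only afterwards.

\begin{proof}[Proof of Theorem \ref{theorem:algebraic}]
Let $L\supset K$ be a compact convex set.
We first approximate $f$ on $K$ by entire maps whose $k$-jets avoid $\Sigma$ on $L$.
Holomorphic maps from neighborhoods of compact convex sets to an algebraically Oka manifold are uniform limits of regular maps on $\C^{n}$ \cite[Corollary 1.2]{Forstneric2006}.
Applying this on a slightly larger convex set, we may assume that $f:\C^{n}\to Y$ is regular.
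Take a regular map $s:\C^{n}\times\C^{N}\to Y$, $N\geq1$, such that $s(\cdot,0)=f$ and each $s(x,\cdot)$ is a submersion at $0$.
Let $W$ be the vector space of polynomial maps $\C^{n}\to\C^{N}$ of degree at most $k$, and set $f_{w}(x)=s(x,w(x))$ for $w\in W$.
The regular map
\begin{align*}
\Phi:\C^{n}\times W\to\J^{k}(\C^{n},Y),\qquad\Phi(x,w)=\jet^{k}f_{w}(x)
\end{align*}
is a submersion along $\C^{n}\times\{0\}$ (cf. \cite[Lemma 4.5]{Forstneric2006}).
Indeed, $w\mapsto\jet^{k}w(x)$ is a linear isomorphism, and $(x,\zeta)\mapsto(x,s(x,\zeta))$ is a projection in suitable local coordinates over $\C^{n}$ near $(x,0)$.

Let $\Sigma'$ be the union of the irreducible components of $\Phi^{-1}(\Sigma)$ which meet $\C^{n}\times\{0\}$, and let $\Sigma''$ be the union of the others.
Then $\dim\Sigma'\leq n+\dim W-2$.
By the theorem on fiber dimensions, applied to the projection of $\Sigma'\setminus(\C^{n}\times\{0\})$ to the projective space of $W$, there is $w\in W\setminus\{0\}$ such that
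\begin{align*}
E=\{(x,t)\in\C^{n}\times(\C\setminus\{0\}):(x,tw)\in\Sigma'\}
\end{align*}
has dimension at most $n-1$.
Let $\overline{E}$ be its closure in $\C^{n}\times\C$ and write $\overline{E}\setminus E=A\times\{0\}$.
Then $A$ is a closed algebraic subvariety of $\C^{n}$ of dimension at most $n-2$.
It is contained in $(\jet^{k}f)^{-1}(\Sigma)$, and hence disjoint from $K$.

By Lemma \ref{lemma:push}, there is $\psi\in\Aut\C^{n}$ close to the identity on $K$ with $\psi(L)\cap A=\emptyset$.
The compact set $\psi(L)\times\{0\}$ misses both $\overline{E}$ in $\C^{n}\times\C$ and $\Sigma''$ in $\C^{n}\times W$.
Thus $\jet^{k}f_{tw}$ avoids $\Sigma$ on $\psi(L)$ for all sufficiently small $t\neq0$.
By the invariance of $\Sigma$, the $k$-jets of the entire map $f_{tw}\circ\psi$ avoid $\Sigma$ on $L$, and this map approximates $f$ on $K$.

Now exhaust $\C^{n}$ by compact convex sets $K=L_{0}\subset L_{1}\subset\cdots$, each contained in the interior of the next.
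The above gives entire maps $g_{j}$ whose $k$-jets avoid $\Sigma$ on $L_{j}$, such that $g_{1}$ approximates $f$ on $K$ and $g_{j+1}$ approximates $g_{j}$ on $L_{j}$.
If the errors, measured in a complete metric on $Y$, decrease fast enough, then the $g_{j}$ converge to an entire map $\tilde f$ close to $f$ on $K$, and the Cauchy estimates show that $\jet^{k}\tilde f$ avoids $\Sigma$ on every $L_{j-1}$.
\end{proof}

For the corollary we need the following result.

\begin{theorem}[{\cite[Theorem 2.1]{Forstneric2004}}]
\label{theorem:Forstneric}
Let $X$ be an $n$-dimensional Stein manifold and $Y$ be a complex manifold with Property $S_{n}$.
Then every formal submersion $X\to Y$ is homotopic to a holomorphic submersion.
If it is given by a holomorphic submersion near a compact $\mathcal{O}(X)$-convex set, then the new submersion can be chosen to approximate the given one on that set.
\end{theorem}

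\begin{proof}[Proof of Corollary \ref{corollary:algebraic}]
Part (1) follows from Theorems \ref{theorem:algebraic} and \ref{theorem:Forstneric}.

For (2), cover $Y$ by compact sets $C_{1},C_{2},\ldots$, each lying in a coordinate ball.
We construct submersions $g_{j}:\C^{m+1}\to Y$ and increasing closed balls $L_{j}$ exhausting $\C^{m+1}$ such that $C_{j}\subset g_{j}(\Int L_{j})$ for $j\geq1$.
Start with any submersion $g_{0}$ given by (1) and any closed ball $L_{0}$.
Given $g_{j-1}$, take a closed ball $P$ disjoint from $L_{j-1}$ and a holomorphic submersion $h$ from a neighborhood of $P$ to $Y$ with $C_{j}\subset h(\Int P)$.
The manifold of surjective linear maps $\C^{m+1}\to\T_{y}Y$ $(y\in Y)$ is connected.
Hence there is a formal submersion on $\C^{m+1}$ which is given by $g_{j-1}$ near $L_{j-1}$ and by $h$ near $P$.
The union of two disjoint closed balls is polynomially convex, so Theorem \ref{theorem:Forstneric} gives a submersion $g_{j}$ approximating $g_{j-1}$ near $L_{j-1}$ and $h$ near $P$.
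Then $C_{j}\subset g_{j}(\Int P)$, and we take a large ball $L_{j}\supset L_{j-1}\cup P$.
Being a submersion on $L_{j}$ and covering $C_{j}$ by $\Int L_{j}$ are together stable under small perturbations near $L_{j}$.
Thus, if the approximations are close enough, the $g_{j}$ converge to a surjective holomorphic submersion.
\end{proof}

The maps produced above are transcendental in general, so the following question is left open.

\begin{question}
Does every $m$-dimensional algebraically Oka manifold receive a regular submersion from $\C^{m+1}$?
\end{question}

\end{document}
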